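\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{rmrk}[thrm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\bn}{\bar\nabla}
\newcommand{\bD}{\bar\Delta}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\begin{abstract}
We consider the Hardy-Sobolev-Maz'ya inequality with a repulsive Hardy potential which is singular on a subspace of $\R^n$. For every dimension of the subspace, all but finitely many $n$, and all admissible exponents, we prove that the extremals are cylindrically symmetric if and only if the cylindrical solution is linearly stable. In the stable case the positive finite energy solution is unique up to dilations and translations. We also find an explicit range of symmetry whenever the codimension exceeds $n/2$.
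\end{abstract}

\title[Symmetry in Hardy-Sobolev-Maz'ya inequalities]{The sharp range of cylindrical symmetry for extremals of Hardy-Sobolev-Maz'ya inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The goal of this paper is to decide when the extremals of the $L^2$ Hardy-Sobolev-Maz'ya inequality inherit the symmetry of its weights. Let $k\ge2$, $m\ge1$, $n=k+m$, and write $z=(x,y)\in\R^k\times\R^m$. For $0<s<2$ and $\mu>0$ the inequality reads, cf. \cite{Ma} and \cite{BT},
\begin{equation}\label{HSM}
\Bigl(\int_{\R^n}\frac{|u|^{q}}{|x|^s}\,dz\Bigr)^{2/q}\ \le\ C_{\mu,s}\int_{\R^n}\Bigl(|\nabla u|^2+\mu\frac{u^2}{|x|^2}\Bigr)dz,\qquad q=\frac{2(n-s)}{n-2}.
\end{equation}
It holds in the completion $\mathcal D$ of $C_o^\infty(\{x\ne0\})$ in the norm given by the right-hand side. The best constant is achieved, see \cite{Mu}. After multiplication by a constant an extremal solves
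\begin{equation}\label{EL}
-\Delta u+\mu\frac{u}{|x|^2}=\frac{u^{q-1}}{|x|^s},\qquad 0<u\in\mathcal D.
\end{equation}
We call $u$ cylindrical if it depends only on $|x|$ and $y$.

For $\mu=0$ and $s=1$ the extremals were found by Vassilev \cite{V} and by Mancini, Fabbri and Sandeep \cite{MFS}, see also \cite{AFT}, and \cite{LM} for the $L^p$ case. The first step there is to know that the extremals are cylindrical. For $\mu\le0$ this follows by rearrangement or moving planes, and the problem then becomes an ODE on hyperbolic space, see \cite{MS} and \cite{CFMS}. These methods fail for $\mu>0$. Indeed, Gazzini and Musina \cite{GM} showed that the symmetry is broken for large $\mu$, cf. also the discussion in \cite{BGKM}.

For a point singularity, $m=0$, we have the Caffarelli-Kohn-Nirenberg inequality. There the region of linear instability was found by Felli and Schneider \cite{FS}, following \cite{CW}. Dolbeault, Esteban and Loss \cite{DEL} proved that symmetry holds everywhere outside this region, see \cite{FLZ} for $L^p$ versions. Their proof relies on the explicit form of the radial solution. For $m\ge1$ the cylindrical solution is in general not explicit, and to our knowledge the optimal range was not known for any $m\geq 1$.

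Fix a solution $u_0$ of \eqref{EL} which is extremal among the cylindrical functions, cf. \cite{MS}, and define $\Lambda>0$ by
\[
-\Lambda=\inf_{w\in\mathcal D\ \text{cylindrical}}\ \frac{\int |\nabla w|^2+\mu|x|^{-2}w^2-(q-1)|x|^{-s}u_0^{q-2}w^2\,dz}{\int |x|^{-2}w^2\,dz}.
\]
The first non-zero eigenvalue of $\Sp^{k-1}$ is $k-1$. Thus $u_0$ is linearly stable exactly when $\Lambda\le k-1$. Our main result is the following.

\begin{thrm}\label{T:sharp}
For every $m\ge1$ there is a $k_0(m)$ such that the following holds for all $k\ge k_0(m)$, $0<s<2$ and $\mu>0$.

a) If $\Lambda\le k-1$, then every solution of \eqref{EL} has the form $\delta^{\frac{n-2}{2}}u_0(\delta x,\delta y+y_o)$ with $\delta>0$, $y_o\in\R^m$. In particular, all extremals of \eqref{HSM} are cylindrical.

b) If $\Lambda>k-1$, then no extremal of \eqref{HSM} is cylindrical.
\end{thrm}

Part b) is elementary and holds for all $k$. The second theorem needs no large parameter and covers, for example, the case $n=3$, $k=2$ which motivated \cite{BT}. Set
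\[
N=\frac{2q}{q-2}>n,\qquad \mu_*=\frac{(N-m-2)\bigl((k-1)(N-2)-m\bigr)}{4(N-1)}-\frac{(k-2)^2}{4}.
\]

\begin{thrm}\label{T:explicit}
If $k>n/2$, $0<s<2$ and $0<\mu\le\mu_*$, then the conclusion of Theorem \ref{T:sharp} a) holds.
\end{thrm}

For $m=0$ the formula for $\mu_*$ gives the Felli-Schneider curve. For $k\ge k_0(m)$ we shall see that the symmetry is broken as soon as $\mu>\mu_*+C(m)$. We have not computed $k_0(m)$, and the exact range for $k<k_0(m)$ remains open.

The paper is organized as follows. In Section 2 we transfer the problem to the product of a hyperbolic space and a sphere, and obtain the decay of the solutions. Section 3 concerns the cylindrical solution and its first eigenfunction. In Section 4 we derive a divergence identity with four free multipliers. It belongs to the family of identities of Obata \cite{O}, Gidas and Spruck \cite{GS}, and Bidaut-V\'eron and V\'eron \cite{BV}. As in \cite{DEL}, we treat $N$ as a dimension. The two theorems are proved in Section 5. The main point there is to choose the multipliers so that all squares in the identity vanish on the first eigenfunction. Section 6 contains an application to a weighted version of the inequality of \cite{V}.

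\section{Radial symmetry and decay of finite energy solutions}

Throughout the paper we let
\[
l=k-1,\qquad d=N-m-1>l,\qquad \lambda=\sqrt{\mu+(k-2)^2/4},\qquad \beta=\frac{m+2\lambda}{N-2}.
\]
The metric $|x|^{-2}dz^2$ is the product metric of $\Hy\times\Sp^l$, where $\Hy$ is the hyperbolic space of dimension $m+1$. A suitable constant multiple $U$ of $|x|^{(n-2)/2}u$ solves
\begin{equation}\label{eqU}
-\Delta U+\Bigl(\lambda^2-\frac{m^2}{4}\Bigr)U=\frac{N(N-2)}{4}U^{q-1},\qquad 0<U\in H^1(\Hy\times\Sp^l).
\end{equation}
The spectrum of $-\Delta_\Hy$ starts at $m^2/4$, so the left-hand side is coercive. The dilations and the translations in $y$ act transitively on $\Hy$ by isometries. Since $q$ is subcritical, $U$ is smooth and tends to zero at infinity. By Harnack's inequality, $|\nabla U|\le CU$.

\begin{lemma}\label{L:radial}
There is a point $o\in\Hy$ such that $U=U(r,\omega)$, where $r$ is the distance to $o$ and $\omega\in\Sp^l$. Moreover, $U_r<0$ for $r>0$.
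\end{lemma}

\begin{proof}
We move planes in $\Hy$, cf. \cite{MS}. Fix a geodesic and let $\Sigma_\tau$, $\tau\in\R$, be the decreasing family of half-spaces bounded by the hyperplanes orthogonal to it. Let $U_\tau$ be the reflection of $U$ in $\partial\Sigma_\tau$. Testing the equation for $U-U_\tau$ with $w=(U-U_\tau)^+$ on $\Sigma_\tau\times\Sp^l$ gives
\[
\|w\|_q^2\le C\|U\|^{q-2}_{L^q(\{w>0\})}\|w\|_q^2 .
\]
Thus $w=0$ whenever $\|U\|_{L^q(\{w>0\})}$ is small, in particular for large $\tau$.

Let $\tau_0$ be the infimum of the numbers beyond which $w=0$. It is finite since $U$ decays. If $U\not\equiv U_{\tau_0}$, then $U<U_{\tau_0}$ in $\Sigma_{\tau_0}\times\Sp^l$ by the strong maximum principle. Dominated convergence then gives $w=0$ for $\tau$ near $\tau_0$, a contradiction. Hence $U\equiv U_{\tau_0}$. For $\tau>\tau_0$ we have $U<U_\tau$, since $U$ cannot be periodic. It follows that $\partial\Sigma_{\tau_0}$ contains the projection $o$ of a fixed maximum point of $U$. We conclude by using the geodesics through $o$ and Hopf's lemma.
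\end{proof}

After an isometry we may assume that $U$ and the function $U_0=U_0(r)$ corresponding to $u_0$ have the same center. Define $R$ and $K$ by
\[
\lambda^2-\frac{m^2}{4}=\frac{(N-2)R}{4(N-1)},\qquad R=d(d-1)K-m(m+1).
\]
Then
\begin{equation}\label{lambdaK}
4\lambda^2=\frac{d-1}{N-1}\bigl((N-2)dK-m\bigr),\qquad 1-\beta=\frac{d-1-2\lambda}{N-2}=\frac{d(d-1)(1-K)}{(N-1)(d-1+2\lambda)}.
\end{equation}
In particular, $\mu\le\mu_*$ if and only if $Kd\le l$. The functions $V=U^{-2/(N-2)}$ and $v=U_0^{-2/(N-2)}$ solve
\begin{equation}\label{eqV}
\mathcal S(V):=V\Delta V-\frac N2|\nabla V|^2+\frac{R}{2(N-1)}V^2=\frac N2 .
\end{equation}
We shall write $\kappa=\coth r$ and $t=\tanh^2r$.

\begin{lemma}\label{L:decay}
As $r\to\infty$ we have $v'/v\to\beta$ and $V=e^{(\beta+o(1))r}$. Furthermore,
\[
|\nabla(V/v)|+|\nabla^2(V/v)|=O(e^{-\delta r})\quad\text{for}\quad 0<\delta<\min\{2\beta,\sqrt{\lambda^2+l}-\lambda\}.
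\]
\end{lemma}

\begin{proof}
The mean $\bar U$ over $\Sp^l$ is comparable to $U$ and satisfies $\bar U''+m\kappa\bar U'=(\lambda^2-m^2/4+o(1))\bar U$. The bounded function $\bar U'/\bar U$ therefore tends to one of the numbers $-m/2\pm\lambda$. The sign is minus because $U\in L^2$. This proves the first two claims.

The function $F=U/U_0=e^{o(r)}$ solves $F_{rr}+\mathsf bF_r+\Delta_{\Sp^l}F=G$, where $\mathsf b(r)\to-2\lambda$ and $|G|+|\nabla G|\le e^{(-2\beta+o(1))r}$. Integrating from infinity, we find $\bar F'=O(e^{-\delta r})$. Where it is positive, the function $\rho=\|F-\bar F\|_{L^2(\Sp^l)}$ satisfies $\rho''+\mathsf b\rho'-l\rho\ge-Ce^{-\delta r}$. Since $\delta^2+2\lambda\delta<l$, comparison with $C'e^{-\delta r}+\varepsilon e^{\lambda r}$ gives $\rho=O(e^{-\delta r})$. Schauder estimates for $F-\bar F(r_0)$ near $r=r_0$ complete the proof.
\end{proof}

\section{The cylindrical solution}

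Let $M$ be a closed manifold and let $g=g_\Hy+g_M$. For a positive function $V$ on $\Hy\times M$ set
\[
\mathcal R=-m\,g_\Hy+(d-1)K\,g_M,\qquad T_V=\nabla^2V-\frac{\Delta V}{N}g+\frac{V}{N-2}\Bigl(\mathcal R-\frac RNg\Bigr).
\]
Differentiating $\mathcal S(V)$ and using $\dv\nabla^2V=\nabla\Delta V+\Ric\nabla V$ we obtain
\begin{equation}\label{divT}
\dv(V^{1-N}T_V)=V^{1-N}\Bigl((\Ric-\mathcal R)\nabla V+\frac{N-1}{N}\,\frac{\nabla\mathcal S(V)}{V}\Bigr).
\end{equation}
In particular, the tensor $e=T_v/v$ satisfies $\dv(v^{2-N}e)=0$. Let $e_1,e_2,e_3$ be its eigenvalues in the radial direction, along the spheres of $\Hy$, and along $M$. Then $e_1+me_2+de_3=0$. We introduce
\begin{gather*}
f=\frac{v'}{v},\qquad h=\kappa f,\qquad E=f'-v^{-2},\qquad H=f^2+v^{-2},\\
\alpha=-\frac{N-2}{m}e_1,\qquad \gamma=\frac\kappa f(e_2-e_1),
\end{gather*}
and the constants
\[
a=\frac{Nm}{N-1},\qquad b=\frac d{N-1},\qquad h_*=K+\frac{m(1-K)}{N-2}.
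\]
Note that $h>0$ on $[0,\infty)$, since $v$ is increasing and $v''(0)=0$ would force it to be constant. A dot will denote $f^{-1}\,d/dr$, the derivative with respect to $\log v$.

Equation \eqref{eqV} and its derivative give
\begin{equation}\label{odeE}
E+mh+\frac{R}{2(N-1)}=\frac{N-2}{2}H,\qquad \dot H=2E,\qquad \dot E=(N-2)E-m\dot h,
\end{equation}
and also $\alpha=1-h-\frac{N-1}{m}E$. We have $e_1-e_2=v''/v-h$ and $e_2-e_3=h-h_*$. Together with $\dv(v^{2-N}e)=0$ this yields
\begin{equation}\label{ode}
\dot h=1-h-\gamma,\qquad \dot\alpha=(N-2)(\alpha-\gamma),\qquad th\gamma=b(h-h_*)+\frac{a}{N-2}\,\alpha .
\end{equation}
Finally, $\dot t=2(1-t)/h$ and $(\log\sinh r)\dot{}=1/(th)$. At infinity, $h\to\beta$, $E\to0$ and $\alpha,\gamma\to1-\beta$.

\begin{lemma}\label{L:signs}
If $K<1$, then for $r>0$ we have $h'>0$, $E>0$, $0<\gamma<\alpha<1-h$ and $\alpha\le1-\beta$.
\end{lemma}

\begin{proof}
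We use the following observation three times, in the manner of the generalized Pohozaev identities of \cite{SW}. Suppose $W(0)=0$, $\liminf_{r\to\infty}W\ge0$, and $W'$ is a positive multiple of a function $\Sigma$. If $\Sigma'<0$ at every point where $\Sigma=0$ and $W\le0$, then $W>0$ on $(0,\infty)$. Indeed, otherwise $W$ has a non-positive interior minimum, where $\Sigma=0$ and $\Sigma'\ge0$.

Take first $W=\sinh^ar\,v^{2-N}\alpha$. By \eqref{ode}, $\Sigma=h_*-h$. Where $\Sigma=0$ and $\alpha\le0$ we have $\gamma\le0$, so $\dot h\ge1-h_*>0$. Thus $\alpha>0$, and $h(0)\le h_*<1$. By \eqref{ode} and $a+b=m+1$,
\[
(\sinh^{m+1}r\,th\gamma)\dot{}=\sinh^{m+1}r\,\bigl(a\alpha+b(1-h)\bigr),\qquad \bigl(v(1-h)\bigr)\dot{}=v\gamma .
\]
Hence $\gamma>0$ and $h<1$ for all $r>0$.

Next, differentiating $h=\kappa f$ twice and using \eqref{odeE} we find
\begin{equation}\label{hprime}
\bigl(\sinh^mr\,v^{2-N}t\,h'\bigr)'=\sinh^{m-2}r\,v^{2-N}\frac{tf}{\kappa}\,\Bigl[(N-2)h+2-N\frac{\cosh^2r}{v^2}\Bigr].
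\end{equation}
The function $\cosh r/v$ has positive derivative because $h<1$. The bracket therefore has negative derivative wherever $h'\le0$, and we get $h'>0$. Integrating the last equation in \eqref{odeE} from infinity gives $E>0$, hence $\alpha<1-h$. The same formulas show that $h'$ and $E$ are at most $e^{(-2\beta+o(1))r}$.

Finally, take $W=\sinh^ar\,v^{2-N}(\alpha-\gamma)$. It tends to zero at infinity, since $\alpha-\gamma=\dot h-\frac{N-1}{m}E$ and $N\beta>a$. Differentiating the last relation in \eqref{ode} gives
\[
th\dot\gamma=a(\alpha-\gamma)-\Sigma,\qquad \Sigma=2(1-t)\gamma-(b-t\gamma)\dot h,
\]
and $W'$ is a positive multiple of this $\Sigma$. Where $\Sigma=0$ and $W\le0$ we have $b>t\gamma$ and $\dot\gamma\le0$. Using $\ddot h=-\dot h-\dot\gamma$, we find at such a point
\[
\dot\Sigma\le\dot t\,\gamma(\dot h-2)+(b-t\gamma)\dot h=\frac{2(1-t)\gamma}{h}(\dot h+h-2)<0 .
\]
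Thus $\alpha>\gamma$, and $\alpha$ increases to its limit $1-\beta$.
\end{proof}

The number $-\Lambda$ is the lowest eigenvalue of the linearization of \eqref{eqU} at $U_0$ on $\Hy$. Write the positive radial eigenfunction as $v^{-N/2}\psi$, and let $\zeta=\psi'/\psi$ and $\rho=\sinh^mr\,v^{-N}$. Then $\zeta$ is bounded, $\rho\psi^2$ decays exponentially, and
\begin{equation}\label{riccati}
\zeta'+\zeta^2+(m\kappa-Nf)\zeta=\Pi:=\Lambda-\frac{\Delta v}{v}-\frac{R}{N-1}=\Lambda-\frac N2H-\frac{R}{2(N-1)} .
\end{equation}
Equivalently, $(\rho\psi')'=\rho\Pi\psi$. In particular, $\int_0^\infty\rho\psi\Pi\,dr=0$.

\begin{lemma}\label{L:bigK}
If $K\ge1$ and $N>2m+2$, then $\Lambda\ge d$.
\end{lemma}

\begin{proof}
Here $\frac{R}{2(N-1)}\ge\frac{N-2}{2}-m$. As $\Pi$ vanishes somewhere, it is enough to prove $H\ge1$. Suppose this fails. Since $H\to\beta^2\ge1$, the function $H$ has a minimum smaller than $1$.

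If the minimum is at $r=0$, then $E\ge0$ and $H=v^{-2}\le f'=h$ there. Otherwise $E=0$ and $E'\ge0$ at the minimum, so $h'\le0$. This means $f'\le(1-t)h$, and so $H\le(1-t)h+th^2$. In both cases $E\ge0$ and $h\ge H$. Now \eqref{odeE} gives $(\frac{N-2}{2}-m)(H-1)\ge0$, a contradiction.
\end{proof}

From now on $C$ and the constants in $O(\cdot)$ depend only on $m$.

\begin{lemma}\label{L:est}
Suppose $l/d<K<1$, $\Lambda\le l$, and $l$ is large depending on $m$. With $\epsilon=1-K$ we have:

a) $h\ge K/2$, \ $v(0)^{-2}\ge K/2$, \ $1-h\le2\epsilon$, \ $E\le C\epsilon/N$, \ $f^2+f'+v^{-2}\le CK$;

b) $b-t\alpha\ge K/(3h)$;

c) $0\le\zeta\le C\epsilon/(N\kappa)$, \ $|\zeta'|\le C\epsilon/N$, \ $|\zeta''|\le C\epsilon(f+\kappa/N)$;

d) $|\Lambda-Kd|\le C\epsilon/N$. In particular, $\Lambda\ge l/2$ and $l\le NK\le Cl$.
\end{lemma}

\begin{proof}
We shall often use $1/N\le K/l$.

a) By \eqref{lambdaK}, $\alpha\le1-\beta\le\epsilon$ and $\beta^2\le CK$. The last relation in \eqref{ode} gives $h(0)=K+O(\epsilon/N)$. Since $h$ increases, the bounds for $h$ follow, and $0<\dot h<2\epsilon$. Integrating \eqref{odeE} from infinity gives $E\le2m\epsilon/(N-2)$. The remaining claims follow from $f\le\beta$, $v^{-2}\le v(0)^{-2}=h(0)-E(0)$ and $f'=v^{-2}+E$.

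b) From \eqref{ode} and $\alpha\le1$ we get
\[
b-t\gamma\ge\frac{d(d-1)K-m(m+1)}{(N-1)(N-2)h}\ge\frac K{2h}.
\]
Also by \eqref{ode}, $\alpha(r)$ is the average of the values of $\gamma$ at the points where $\log v=\log v(r)+\tau$, with respect to $(N-2)e^{-(N-2)\tau}d\tau$ on $\tau>0$. Since $t$ increases and $\dot h<1$, Jensen's inequality gives $b-t\alpha\ge\frac K2\bigl(h+\frac1{N-2}\bigr)^{-1}$. This proves b).

c) We have $\Pi'=-NfE<0$. As $\int\rho\psi\Pi=0$, it follows that $\Pi(0)\ge0$ and $\zeta\ge0$.

Next, $h-h(0)\le C\epsilon th$. For $r\le1$ this follows from $h'\le2\epsilon h\tanh r$. For $r\ge1$ it follows from $h-h(0)\le\min\{h,2\epsilon\}$ and $h\ge(1-\epsilon)/2$. Therefore, by \eqref{odeE},
\[
0\le\Pi(0)-\Pi=\frac{N}{N-2}\bigl(m(h-h(0))+E-E(0)\bigr)\le C_0\epsilon\Bigl(th+\frac1N\Bigr).
\]
Let $c=2C_0\epsilon/N\le1$, $\bar\psi=\cosh^cr$ and $\bar\zeta=c/\kappa$. Then
\[
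\bar\Pi:=\bar\zeta'+\bar\zeta^2+(m\kappa-Nf)\bar\zeta\le c\,(m+1-Nth),
\]
and so
\[
\frac{\bigl(\rho\psi\bar\psi(\zeta-\bar\zeta)\bigr)'}{\rho\psi\bar\psi}=\Pi-\bar\Pi\ge\Pi(0)+C_0\epsilon\Bigl(th-\frac{2m+3}{N}\Bigr).
\]
The function $\rho\psi\bar\psi(\zeta-\bar\zeta)$ vanishes at $0$ and at $\infty$. This gives $\Pi(0)\le C\epsilon/N$. It also gives $\zeta\le\bar\zeta$ on the half-line $I=\{Nth\ge4(m+1)\}$.

Outside $I$ we have $t\le C/l$, $N\int_0^rf\le C$ and $|\Pi|\le C\epsilon/N$. There $(\rho\zeta)'\le\rho\Pi(0)$ gives $\zeta\le C\epsilon r/N$, and \eqref{riccati} gives $|\zeta'|\le C\epsilon/N$. Differentiating \eqref{riccati} we find
\begin{equation}\label{zeta2}
\zeta''=(Nf-m\kappa-2\zeta)\zeta'+\bigl(Nf'+m\sinh^{-2}r\bigr)\zeta-NfE .
\end{equation}
On $I$ the coefficient of $\zeta'$ is at least $Nf/2$, and the other terms are $O(\epsilon f)$. Since $\zeta'$ is bounded, integration from infinity gives $|\zeta'|\le C\epsilon/N$ on $I$. The bound for $\zeta''$ now follows everywhere from \eqref{zeta2}.

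d) We have $\Lambda=\Pi(0)+(m+1)h(0)+\frac R{N-1}$ and $\frac{R}{N-1}=(d-m-1)K-\frac{m(m+1)\epsilon}{N-1}$. It remains to use the bounds for $\Pi(0)$ and $h(0)$.
\end{proof}

\section{A divergence identity}

Let $V=V(r,\omega)>0$ be a smooth function on $\Hy\times M$. We denote by $\bn$ and $\bD$ the gradient and the laplacian of $M$. Set
\[
S=T_V-Ve,\qquad A=S(\partial_r,\partial_r),\qquad p=V_r-fV,\qquad Z=\bn V_r,\qquad \Theta=\frac{\bD V}{d}.
\]
Given functions $\chi_1,\chi_2,\xi_1,\xi_2$ of $r$, we consider the vector field
\[
\mathcal F=V^{1-N}v\,\Bigl\{S\bigl(\chi_1p\,\partial_r+\chi_2\bn V\bigr)+\xi_1p\,\bn V-\xi_2|\bn V|^2\partial_r\Bigr\}.
\]

\begin{prop}\label{P:identity}
We have
\begin{multline}\label{identity}
\frac{\dv\mathcal F}{V^{1-N}v}=\cQ_1+\cQ_2+\chi_2\mathcal K-(N-1)(\xi_1-\xi_2)\frac{p\,|\bn V|^2}{V}\\
+\frac{N-1}{NV}\nabla\mathcal S(V)\cdot(\chi_1p\,\partial_r+\chi_2\bn V),
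\end{multline}
where
\begin{align*}
\cQ_1={}&\tfrac N{N-1}\chi_1A^2+A\bigl(\chi_1'p+b(\chi_1-\chi_2)\Theta\bigr)+mb(\kappa p-\Theta)(\chi_1\kappa p-\chi_2\Theta)\\
&-m\chi_1\alpha p^2+d\xi_1p\Theta,\\
\cQ_2={}&(\chi_1+\chi_2)|Z|^2+\bigl[\chi_2'-f(\chi_1-\chi_2)+\xi_1-2\xi_2\bigr]Z\cdot\bn V\\
&+\bigl[(N-2)\chi_2e_3-f\xi_1-\xi_2'-(m\kappa-(N-2)f)\xi_2\bigr]|\bn V|^2,\\
\mathcal K={}&|\bn^2V|^2+\Ric_M(\bn V,\bn V)-\tfrac1d(\bD V)^2-(d-1)K|\bn V|^2 .
\end{align*}
\end{prop}

\begin{proof}
From \eqref{divT} and $\dv(v^{2-N}e)=0$ we obtain
\begin{equation}\label{divS}
\frac{\dv(V^{1-N}S)}{V^{1-N}}=(N-2)\,e(p\,\partial_r+\bn V)+\bigl(\Ric_M-(d-1)K\bigr)\bn V+\frac{N-1}{N}\frac{\nabla\mathcal S(V)}{V}.
\end{equation}
Let $\eta=\frac1N(\Delta V-V\Delta v/v)$. The tensor $S$ equals $S_2=\kappa p-\eta$ on the spheres of $\Hy$ and $\bn^2V-\eta g_M$ on $M$. Its mixed part is $Z$, and $A=p_r+fp-\eta$. With $S_3=\Theta-\eta$ we have $A+mS_2+dS_3=0$. Hence
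\[
A+mS_2=-dS_3=b\bigl(A+m(\kappa p-\Theta)\bigr),\qquad A-S_2=\tfrac N{N-1}A-b(\kappa p-\Theta).
\]
Since $p_r=A-S_2+(\kappa-f)p$ and $\bn p=Z-f\bn V$, we find
\begin{align*}
\tfrac1v\langle S,\nabla(v\chi_1p\,\partial_r)\rangle&=\chi_1\bigl[A(A-S_2)+\kappa p(A+mS_2)+|Z|^2-fZ\cdot\bn V\bigr]+\chi_1'pA,\\
\tfrac1v\langle S,\nabla(v\chi_2\bn V)\rangle&=\chi_2\bigl[|\bn^2V|^2-\tfrac1d(\bD V)^2+dS_3\Theta+|Z|^2\bigr]+(\chi_2'+f\chi_2)Z\cdot\bn V .
\end{align*}
The last two terms of $\mathcal F$ contribute
\begin{multline*}
\xi_1\Bigl[d\,p\Theta+Z\cdot\bn V-f|\bn V|^2-(N-1)\frac{p|\bn V|^2}{V}\Bigr]\\
-2\xi_2Z\cdot\bn V-\bigl[\xi_2'+(m\kappa-(N-2)f)\xi_2\bigr]|\bn V|^2+(N-1)\xi_2\frac{p|\bn V|^2}{V}.
\end{multline*}
Adding these expressions and using \eqref{divS} we obtain \eqref{identity}.
\end{proof}

Now let $M=\Sp^l$ and $K<1$, and let $V$ come from a solution of \eqref{eqU}. Write $\langle F\rangle=\int_{\Sp^l}V^{1-N}F$. By Lemma \ref{L:decay}, $|S|+|p|+|\bn V|=O(ve^{-\delta r})$. Thus the flux of $\mathcal F$ through $\{r=\text{const}\}$ is at most
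\[
(|\chi_1|+|\chi_2|+|\xi_2|)\,e^{2(\beta-\lambda-\delta+o(1))r}.
\]
Since $\beta<1$, we can take $\delta>\beta-\lambda$. The flux therefore tends to zero if $\chi_1,\chi_2,\xi_2$ are bounded. For $k\ge5$ it is enough that they are bounded by a multiple of $e^r$. In either case
\begin{equation}\label{integrated}
\int_0^\infty\Bigl\langle\cQ_1+\cQ_2+\chi_2\mathcal K-(N-1)(\xi_1-\xi_2)\frac{p|\bn V|^2}{V}\Bigr\rangle\,v\sinh^mr\,dr=0 .
\end{equation}
If $D$ denotes the trace-free part of $\bn^2V$, then
\[
\mathcal K=|D|^2+\Bigl(\frac1l-\frac1d\Bigr)(\bD V)^2+\bigl(l-1-(d-1)K\bigr)|\bn V|^2 .
\]
We also need the following formulas on the sphere, cf. \cite{BV} and \cite{DEL}.

\begin{lemma}\label{L:sphere}
Let $P_3=D(\bn V,\bn V)/V$, $P_4=|\bn V|^4/V^2$ and $J=\frac1l(\bD V)^2-|\bn V|^2$. Then
\begin{align}
\Bigl\langle\frac{\bD V\,|\bn V|^2}{V}\Bigr\rangle&=\frac l{l+2}\langle NP_4-2P_3\rangle,\label{sph1}\\
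\langle J\rangle&=\Bigl\langle\frac{|D|^2}{l-1}+\frac{N-1}{l+2}\Bigl(NP_4-\frac{3l}{l-1}P_3\Bigr)\Bigr\rangle\qquad(l\ge2).\label{sph2}
\end{align}
Moreover, $\langle|D|^2+\sigma J\rangle\ge0$ for all $l\ge1$ and $0\le\sigma\le1$.
\end{lemma}

\begin{proof}
The two formulas follow by integrating the divergences of $V^{-N}|\bn V|^2\bn V$ and $V^{1-N}(\bD V\,\bn V-\bn^2V\,\bn V)$.

For $l\ge2$ we insert \eqref{sph2} and use $P_3^2\le\frac{l-1}{l}|D|^2P_4$. Completing the square in $|D|$ costs at most the fraction $\frac{9}{4(l+2)}$ of the term containing $P_4$. For $l=1$ we apply Wirtinger's inequality to the derivative of $V^{(3-N)/2}$. With \eqref{sph1} it gives $\langle J\rangle\ge(N-1)(\frac N3-\frac{N-1}{4})\langle P_4\rangle\ge0$.
\end{proof}

\section{The range of symmetry of the extremals}

When $K<1$, Lemma \ref{L:signs} and \eqref{lambdaK} give
\begin{equation}\label{b0}
b-\alpha\ \ge\ b_0:=b-1+\beta=\frac1{N-2}\Bigl(2\lambda+\frac m{N-1}\Bigr)>0 .
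\end{equation}

\begin{lemma}\label{L:unique}
If $K<1$ and $\bn V\equiv0$, then $V=v$.
\end{lemma}

\begin{proof}
We use \eqref{integrated} with $\chi_1=\chi_2=1$ and $\xi_1=\xi_2=0$. The expression in the angle brackets equals $\frac N{N-1}A^2+m(b\kappa^2-\alpha)p^2$. Hence $p=0$ by \eqref{b0}, so $V/v$ is constant. By \eqref{eqV} the constant is $1$.
\end{proof}

It therefore remains to show that $\bn V\equiv0$ in each theorem. We put $\epsilon_0=1-l/d$.

\begin{proof}[Proof of Theorem \ref{T:explicit}]
Here $m\le l$ and $Kd\le l$, so $K<1$. We take
\[
\chi_1=\chi_2=1,\qquad \xi_1=\xi_2=\frac{m\alpha}{d\kappa}.
\]
With $w=\kappa p-\Theta$ we have
\[
\cQ_1=\tfrac N{N-1}A^2+m(b-t\alpha)w^2-mt\alpha\,w\Theta\ \ge\ -\frac\tau l(\bD V)^2,\qquad \tau=\frac{m\,t\alpha^2}{d}\cdot\frac{l}{4db_0}.
\]
The relations $e_1'=(N-2)fe_1-m\kappa(e_1-e_2)$ and $e_1+me_2+de_3=0$ show that the coefficient of $|\bn V|^2$ in $\cQ_2$ is $\frac mdt\alpha(1-h)$. Completing the square in $Z$ and using $\alpha<1-h$ and $m<d$, we get
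\[
\cQ_2\ge\frac78\,\frac{mt\alpha^2}{d}\,|\bn V|^2 .
\]
Consequently,
\[
\cQ_1+\cQ_2+\mathcal K\ge|D|^2+(\epsilon_0-\tau)J+\mathcal B|\bn V|^2,\qquad \mathcal B=\frac78\,\frac{mt\alpha^2}{d}-\tau+\frac{d-1}{d}(l-Kd).
\]
By \eqref{integrated} and Lemma \ref{L:sphere}, it is enough to show that $\tau\le\epsilon_0$ and $\mathcal B>0$ for $r>0$.

Since $2\lambda>l-1$, we have $\alpha\le1-\beta\le\epsilon_0$. Both claims are therefore clear if $l/(4db_0)<7/8$. This holds when $l\ge2$, because \eqref{b0} gives
\[
\frac{l}{4db_0}\le\frac{l(d+l-1)}{4d(l-1)}\le\frac34 .
\]
If $l=1$, then $m=1$ and $db_0=2\lambda+\frac1{d+1}$. It remains to treat the case $db_0\le2/7$, in which $d\ge5/2$ and $\lambda<1/7$. Then
\[
\tau\le\frac{(d-1)^2}{d^2}\cdot\frac{d+1}{4d}\le\frac{(d-1)^2}{2d^2}\le\epsilon_0,
\]
while by \eqref{lambdaK}
\[
\frac{d-1}{d}(1-Kd)=\frac{(d-1)^2-4\lambda^2(d+1)}{d^2}>\frac{(d-1)^2}{2d^2}.
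\]
Thus $\mathcal B>0$ in this case too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
Suppose $\Lambda>l$. The second variation of the quotient in \eqref{HSM} at $U_0$ is negative in the direction $v^{-N/2}\psi\,\omega_1$, where $\omega_1$ is a coordinate function on $\Sp^l$. Hence $u_0$ is not an extremal. As $u_0$ is optimal among cylindrical functions, b) follows.

We turn to a), so let $\Lambda\le l$. By Lemma \ref{L:bigK}, $K<1$. By Theorem \ref{T:explicit} we may assume $Kd>l$. Thus Lemma \ref{L:est} applies, and $\epsilon=1-K<\epsilon_0$.

\medskip\noindent\emph{Step 1. The linearized problem.}
Let $M$ be the circle of length $2\pi/\sqrt\Lambda$, with arc length $\theta$, and consider
\[
V_\varepsilon=v+\varepsilon\psi(r)\cos(\sqrt\Lambda\,\theta).
\]
By \eqref{riccati}, $\mathcal S(V_\varepsilon)=\frac N2+O(\varepsilon^2)$. To first order in $\varepsilon$ we have $Z=\zeta\bn V_\varepsilon$, and $(A,p,\Theta)$ is $\varepsilon\psi\cos(\sqrt\Lambda\,\theta)$ times the vector
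\[
\mathbf v=(A_0,\,-p_0,\,-\Lambda/d),\qquad p_0=f-\zeta,\qquad A_0=\zeta'-\zeta p_0-E .
\]
Here we used that the first order term of $\eta$ is $fp-(V_\varepsilon-v)/v^2$. The first order terms of $A+mS_2+dS_3=0$ and of the radial component of \eqref{divS} are
\begin{gather}
A_0=\Lambda+m\kappa p_0-(N-1)(fp_0+v^{-2}),\label{lin1}\\
A_0'+\bigl(\zeta+a\kappa-(N-1)f\bigr)A_0-\Lambda\zeta=mb\kappa\Bigl(\frac\Lambda d-\kappa p_0\Bigr)+m\alpha p_0 .\label{lin2}
\end{gather}
Lemma \ref{L:est} and \eqref{odeE} give
\begin{equation}\label{estA}
f/2\le p_0\le f,\qquad |A_0|\le C\epsilon/N,\qquad |A_0'|\le C\epsilon(f+\kappa/N).
\end{equation}

\medskip\noindent\emph{Step 2. The multipliers.}
Since $2A_0<v^{-2}$ at $r=0$, the equation
\begin{equation}\label{chi1}
p_0\chi_1'=2\chi_1A_0-(\chi_1-1)v^{-2}
\end{equation}
has a unique solution which is bounded at $r=0$, and this solution is positive. We set $\chi_2=\chi_1-\delta$, where from now on $\delta$ is the function defined by
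\begin{equation}\label{delta}
\Lambda\delta=2\chi_1A_0+(N-1)(\chi_1-1)v^{-2}=2N\chi_1A_0-(N-1)p_0\chi_1' .
\end{equation}
Finally, we let
\begin{equation}\label{xi}
\xi_2=\chi_2\zeta-\frac{\chi_1p_0A_0}{\Lambda},\qquad \xi_1=f\delta-\chi_2'-2\chi_1\Bigl(\zeta+\frac{p_0A_0}{\Lambda}\Bigr).
\end{equation}

The coefficient of $Z\cdot\bn V$ in $\cQ_2$ is then $-2\zeta(\chi_1+\chi_2)$. So, for some function $\sigma_1(r)$,
\[
\cQ_2=(\chi_1+\chi_2)|Z-\zeta\bn V|^2+\sigma_1|\bn V|^2 .
\]
By \eqref{delta}, $\partial_A\cQ_1(\mathbf v)=0$. By \eqref{lin2},
\[
\partial_p\cQ_1(\mathbf v)=\chi_1'A_0+2\chi_1\bigl[A_0'+(\zeta+a\kappa-(N-1)f)A_0-\Lambda\zeta\bigr]-\frac{m\kappa}{N-1}\Lambda\delta-\Lambda\xi_1 .
\]
In the third term we use the second form of \eqref{delta}. In the fourth we use \eqref{xi} and
\[
\Lambda(\delta'+f\delta)=2(\chi_1A_0)'+2f\chi_1A_0+(N-1)\bigl(\chi_1'-f(\chi_1-1)\bigr)v^{-2}.
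\]
The result is
\[
\partial_p\cQ_1(\mathbf v)=\chi_1'\bigl[\Lambda+m\kappa p_0-(N-1)v^{-2}-A_0\bigr]-(N-1)f\bigl[2\chi_1A_0-(\chi_1-1)v^{-2}\bigr].
\]
This vanishes by \eqref{lin1} and \eqref{chi1}.

Put $\tilde A=A+A_0\bD V/\Lambda$, $\tilde p=p-p_0\bD V/\Lambda$ and $\sigma_0=\cQ_1(\mathbf v)/\Lambda^2$. We have shown that
\begin{align*}
\cQ_1&=\tfrac N{N-1}\chi_1\tilde A^2+\chi_1'\tilde A\tilde p+m\chi_1\kappa^2(b-t\alpha)\tilde p^2+\sigma_0(\bD V)^2\\
&\ge\mathcal W\tilde p^2+\sigma_0(\bD V)^2,\qquad\qquad \mathcal W=m\chi_1\kappa^2(b-t\alpha)-\frac{\chi_1'^2}{4\chi_1}.
\end{align*}

To find $\sigma_1$, apply \eqref{identity} to $V_\varepsilon$, integrate over the circle and take the terms of order $\varepsilon^2$. The last two terms of \eqref{identity} are $O(\varepsilon^3)$. The radial component of $\mathcal F$ integrates to a multiple of $-\chi_1p_0A_0+\Lambda(\chi_2\zeta-\xi_2)$, which is zero. Hence
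\[
\sigma_0\Lambda+\sigma_1+\chi_2\Bigl(\frac{d-1}{d}\Lambda-(d-1)K\Bigr)=0 .
\]
We now return to our solution $V$ on $\Hy\times\Sp^l$. With $\sigma=\epsilon_0\chi_2+l\sigma_0$, and provided $\chi_2>0$, the above formulas give
\begin{equation}\label{main}
\cQ_1+\cQ_2+\chi_2\mathcal K\ \ge\ \mathcal W\tilde p^2+\chi_2|D|^2+\sigma J+\Bigl(1-\frac\Lambda l\Bigr)\bigl(\sigma+(l-1)\chi_2\bigr)|\bn V|^2 .
\end{equation}

\medskip\noindent\emph{Step 3. Estimates of the multipliers.}
Let $\Upsilon=(1-1/\chi_1)v^{-2}$. By \eqref{chi1}, $\Upsilon(0)=2A_0(0)$ and
\[
\frac{\chi_1'}{\chi_1}=\frac{2A_0-\Upsilon}{p_0},\qquad \Upsilon'=-2f\Upsilon+\frac{v^{-2}}{\chi_1}\cdot\frac{\chi_1'}{\chi_1}.
\]
Thus $|\Upsilon|$ decreases wherever it exceeds $2\sup|A_0|$. By \eqref{estA} we obtain
\[
|\Upsilon|\le\frac{C\epsilon}{N},\qquad \frac{|\chi_1'|}{\chi_1}\le\frac{C\epsilon}{Nf},\qquad \frac{|\delta|}{\chi_1}=\frac{|2A_0+(N-1)\Upsilon|}{\Lambda}\le\frac{C\epsilon}{l}.
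\]
In particular, $\chi_2>0$. Since $v^{-2}/\chi_1=v^{-2}-\Upsilon\le CK$, we also have
\[
|\Upsilon'|\le\frac{C\epsilon}{N}\Bigl(f+\frac Kf\Bigr).
\]
Recall that $NK\le Cl$, $f^2\le Cl/N$ and $\kappa f<1$. Together with \eqref{estA} these bounds give
\begin{equation}\label{estxi}
f|\delta|+|\delta'|+|\xi_1|+|\xi_2|\le\frac{C\epsilon}{Nf}\,\chi_1 .
\end{equation}
As $Nf\to N\beta\ge k-2$, the functions $\chi_1,\chi_2,\xi_2$ grow more slowly than $e^r$ when $k$ is large. They are bounded near $r=0$. Hence \eqref{integrated} holds.

By Lemma \ref{L:est} b), $\kappa^2(b-t\alpha)\ge Kh/(3f^2)\ge K^2/(6f^2)$. Since $NK\ge l$, this gives, with $\nu=\xi_1-\xi_2$,
\begin{equation}\label{estW}
\mathcal W\ge\frac{K^2\chi_1}{7f^2},\qquad \frac{\nu^2}{\mathcal W}\le\frac{C\epsilon^2}{l^2}\chi_1,\qquad \varrho:=\frac{l\,\nu p_0}{\Lambda}=O\Bigl(\frac{\epsilon\chi_1}{N}\Bigr).
\end{equation}
Euler's relation gives $\cQ_1(\mathbf v)=-\frac{\Lambda}{2d}\,\partial_\Theta\cQ_1(\mathbf v)$, where
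\[
\partial_\Theta\cQ_1(\mathbf v)=b\delta A_0+mb\Bigl[(\chi_1+\chi_2)\kappa p_0-2\chi_2\frac\Lambda d\Bigr]-d\xi_1p_0 .
\]
Both $\kappa p_0$ and $\Lambda/d$ equal $1+O(\epsilon)$. By \eqref{estxi} the last expression is therefore $O(\epsilon\chi_1)$. Thus $l\sigma_0=O(\epsilon\chi_1/d)$, and
\begin{equation}\label{estsigma}
\sigma=\epsilon_0\chi_1\bigl(1+O(1/l)\bigr)>0 .
\end{equation}

\medskip\noindent\emph{Step 4. Conclusion.}
Since $\Lambda\le l$, the last term of \eqref{main} is non-negative. In the cubic term of \eqref{integrated} we write $p=\tilde p+p_0\bD V/\Lambda$ and use \eqref{sph1}. For $\langle J\rangle$ we use \eqref{sph2}. The angle bracket in \eqref{integrated} is then at least
\[
\Bigl\langle\mathcal W\tilde p^2-(N-1)\nu\tilde p\,\frac{|\bn V|^2}{V}+\chi_2|D|^2+\frac{N-1}{l+2}\Bigl[N(\sigma-\varrho)P_4-\Bigl(\frac{3l\sigma}{l-1}-2\varrho\Bigr)P_3\Bigr]\Bigr\rangle .
\]
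We complete the squares in $\tilde p$ and in $|D|$, using $P_3^2\le|D|^2P_4$. By \eqref{estW} and \eqref{estsigma}, each square costs at most $CN^2\epsilon_0^2\,l^{-2}\chi_1P_4$. What is left is at least
\[
\frac{N^2\epsilon_0}{l}\Bigl(1-\frac Cl\Bigr)\chi_1\,\langle P_4\rangle .
\]
For $l>C$, \eqref{integrated} forces $P_4\equiv0$, that is, $\bn V\equiv0$. Lemma \ref{L:unique} completes the proof.
\end{proof}

\begin{rmrk}
Let $k\ge k_0(m)$ and $\Lambda\le k-1$. Lemmas \ref{L:bigK} and \ref{L:est} d) show that $Kd\le l+C/N$, so $\mu\le\mu_*+C$ by \eqref{lambdaK}. Thus the symmetry is broken for $\mu>\mu_*+C(m)$, as claimed in the Introduction.
\end{rmrk}

\section{An application}

The substitution $u=|x|^{\vartheta/2}w$ turns \eqref{HSM} into Maz'ya's inequality with the weight $|x|^\vartheta$ in the gradient term. For one family of exponents both the extremals and the threshold are explicit. The case $\vartheta=0$ of the next inequality is the one studied in \cite{V} and \cite{MFS}.

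\begin{thrm}
Let $k\ge k_0(m)$, $\vartheta>0$, $q=\frac{2(n+\vartheta-1)}{n+\vartheta-2}$ and $L=k-2+\vartheta$. The function
\[
w_0=\bigl((1+|x|)^2+|y|^2\bigr)^{-\frac{n+\vartheta-2}{2}}
\]
is an extremal of the inequality
\[
\Bigl(\int_{\R^n}|x|^{\vartheta-1}|w|^q\,dz\Bigr)^{2/q}\le C\int_{\R^n}|x|^{\vartheta}|\nabla w|^2\,dz
\]
if and only if
\begin{equation}\label{threshold}
(m+3)L+2\ \le\ 4(k-1)+(m+1)\sqrt{L^2+4(k-1)} .
\end{equation}
In this case all extremals are obtained from $w_0$ by multiplication by constants, dilations and translations in $y$.
\end{thrm}

\begin{proof}
Here $2\lambda=L$ and $\beta=1/2$, so $K<1$. For $j>0$ let $\Phi_j=(1+\cosh r)^{-(m+j)/2}$. A direct calculation on $\Hy$ gives
\[
-\Delta\Phi_j+\frac{j^2-m^2}{4}\Phi_j=\frac{(m+j)(j+1)}{2(1+\cosh r)}\,\Phi_j .
\]
We have $1+\cosh r=\bigl((1+|x|)^2+|y|^2\bigr)/(2|x|)$ and $q-2=2/(m+L)$. Hence $w_0$ corresponds to a multiple of $\Phi_L$ which solves \eqref{eqU}. By Lemma \ref{L:unique} this solution is $U_0$.

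The positive eigenfunction of the linearized operator is $\Phi_j$, where $j$ is determined by $(m+j)(j+1)=(m+L+2)(L+1)$. Therefore $4\Lambda=j^2-L^2$. The condition $\Lambda\le k-1$ becomes $j\le\sqrt{L^2+4(k-1)}$, which is \eqref{threshold}. The claim now follows from Theorem \ref{T:sharp}.
\end{proof}

\end{document}
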